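\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\PA}{\ensuremath{\mathrm{PA}}}
\newcommand{\SAM}{\ensuremath{\mathrm{SAM}}}
\newcommand{\HALF}{\ensuremath{\mathrm{HALF}}}
\newcommand{\MIX}{\ensuremath{\mathrm{MIX}}}
\newcommand{\CAP}{\ensuremath{\mathrm{CAP}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Strategyproof Nash Welfare Beyond $1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how much Nash social welfare a strategyproof mechanism can secure when it allocates divisible resources without money. The Partial Allocation mechanism of Cole, Gkatzelis and Goel (2013) secures a $1/e\approx0.368$ fraction of the optimum, and this has remained the best known guarantee for both linear and Leontief utilities. We show that it is optimal for neither class. For linear utilities we give a deterministic strategyproof mechanism with guarantee $0.415$. A randomized version has the same guarantee for Cobb--Douglas utilities and CES substitutes. At the cost of a factor $1-1/n$, where $n$ is the number of agents, the linear mechanism can also be made proportional and made to allocate everything. For Leontief utilities we give a strategyproof, proportional mechanism under which every agent receives more than half of her utility in the Nash-optimal allocation. We prove that the constant $1/2$ in this statement is best possible.
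\end{abstract}

\section{Introduction}

When divisible resources are shared without payments, a standard goal is to maximize the \emph{Nash social welfare (NSW)}, the geometric mean of the agents' utilities. For the utilities considered here, the maximizer is the competitive equilibrium from equal incomes, also called the proportionally fair allocation. It is Pareto optimal and envy-free. However, agents can manipulate it by misreporting. How much of the optimal NSW can be kept if truthful reporting has to be a dominant strategy?

The standard answer is the \emph{Partial Allocation} mechanism (\PA) of Cole, Gkatzelis and Goel~\cite{CGG}. It computes the optimal allocation and discards part of each agent's bundle, according to the harm that her presence does to the others. \PA\ is strategyproof and leaves every agent at least $1/e$ of her bundle, so it achieves $1/e$ of the optimal NSW.

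The loss occurs even on the simplest instances. If many agents share a single resource, \PA\ throws away about $63\%$ of it. Later work obtains more welfare by relaxing the incentive requirement~\cite{BGM,BTWY,Zeng}. To our knowledge it has been open whether any strategyproof mechanism guarantees a constant larger than $1/e$, either for linear utilities (perfect substitutes) or for Leontief utilities (perfect complements).

In this work we answer the question positively for both classes. Our starting point is the way Bei, Li and Luo~\cite{BLL} improve on Dominant Resource Fairness. Their mechanisms first hand out a guaranteed allocation and then distribute the remainder by a rule that agents cannot steer in their favor. They also identify a parameter of the instance such that one mechanism is good when it is small and another when it is large, and they combine the two. We apply this plan to the resources that \PA\ discards. The parameter we need measures how well a random half of the agents can use the whole supply.

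\subsection{Our results}

We measure a mechanism by its \emph{NSW ratio}, the fraction of the optimal NSW that it guarantees. We also use the more demanding \emph{individual ratio}, the fraction of her Nash-optimal utility that it guarantees to every agent. Table~\ref{tab} gives an overview.

We first consider substitutes. We define a parameter $\delta\in[0,\ln2]$ and present two mechanisms. \SAM\ runs \PA\ on a sample of random density and achieves a fraction $e^{\delta-1}$ of the optimum. \HALF\ serves a random half of the agents and passes everything that is left to the other half. Its guarantee exceeds $1/e$ when $\delta$ is small. In a fixed mixture of the two, $\delta$ cancels and the NSW ratio exceeds $0.415$ (Theorem~\ref{thm:mix}). For linear utilities the mixture can be made deterministic. It can also be made to allocate all resources and to satisfy share incentive (SI), also called proportionality (Theorem~\ref{thm:plus}). \PA\ has neither of these two properties.

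Next we consider Leontief utilities. Mechanism \CAP\ is strategyproof, satisfies SI, and has individual ratio at least $\frac{n}{2n-1}$ (Theorem~\ref{thm:cap}). Finally, we show that no strategyproof mechanism, even a randomized one, has individual ratio above $\frac12+O(n^{-1/2})$ on this class (Theorem~\ref{thm:price}). We do not determine the best NSW ratio for either class.

\begin{table}[t]
\caption{Guarantees of strategyproof mechanisms. Constants hold for all $n$ and $m$.}
\label{tab}
\centering
\setlength{\tabcolsep}{6pt}
\begin{tabular}{@{}llll@{}}
\toprule
Utilities & Ratio & \PA~\cite{CGG} & This paper\\
\midrule
Linear & NSW & $1/e$ & $0.415$\\
Linear, with SI and no discarding & NSW & -- & $0.415\,(1-1/n)$\\
Cobb--Douglas, CES substitutes & NSW & $1/e$ & $0.415$ (randomized)\\
Leontief & NSW & $1/e$ & $1/2$\\
Leontief & individual & $1/e$ & $1/2$ (optimal)\\
\bottomrule
\end{tabular}
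\end{table}

\subsection{Related work}

Besides introducing \PA, \cite{CGG} show that for linear utilities the individual ratio cannot exceed $\frac{n+1}{2n}$. That bound does not apply to the NSW ratio or to Leontief utilities. They also obtain better guarantees for linear instances in which all equilibrium prices are high. Br\^anzei, Gkatzelis and Mehta~\cite{BGM} point out that discarding makes \PA\ unsuitable for many applications, and they bound the NSW at Nash equilibria of non-truthful mechanisms that allocate everything. Bei, Tao, Wu and Yang~\cite{BTWY} interpolate between \PA\ and the optimal allocation, trading incentives for welfare. Zeng et al.~\cite{Zeng} learn approximately truthful mechanisms for the same trade-off.

For Leontief utilities, Dominant Resource Fairness is due to Ghodsi et al.~\cite{DRF}. The utilitarian welfare of strategyproof mechanisms is studied in \cite{PPS,BLL,LL}. Chen, Deng and Zhang~\cite{CDZ} show that an agent can at most double her utility by manipulating the Nash-optimal allocation. Their factor $2$ suggested both the scaling in \CAP\ and the building block of our impossibility proof.

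Several other ingredients have precedents. Running \PA\ on a random half of the agents and recursing on the rest is the scheme of Abebe, Cole, Gkatzelis and Hartline~\cite{ACGH}, who obtain a $2^{O(\sqrt{\log n})}$-approximation for one-sided matching. What is new here is the bound on the value of the discarded resources (Lemma~\ref{lem:left}) and its trade-off against \SAM. The analysis of \SAM\ uses the derivative of the multilinear extension of a set function, as in Owen's formula for the Shapley value~\cite{Owen}. Giving a surplus to a randomly excluded agent goes back to Green and Laffont~\cite{GL}. The cancellation that gives SI in Theorem~\ref{thm:plus} resembles the one in the bonus-and-penalty rule of Ma, Tao and Wang~\cite{MTW}.

\section{Preliminaries}

\subsection{Multi-resource allocation}

There are a set $N$ of $n$ agents and $m$ divisible resources with supply $s\in\mathbb{R}_{>0}^m$. An \emph{allocation} of $s$ to $S\subseteq N$ consists of bundles $x_i\in\mathbb{R}_{\ge0}^m$, $i\in S$, with $\sum_{i\in S}x_i\le s$. Vector inequalities are coordinatewise. Each utility function $u_i:\mathbb{R}_{\ge0}^m\to\mathbb{R}_{\ge0}$ is continuous, nondecreasing, concave and homogeneous of degree one, and $u_i(\one)>0$.

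We call $u$ \emph{geometrically convex} if for all bundles $y,z$,
\begin{equation}\label{eq:gc}
u(y)\,u(z)\ \ge\ u\bigl(\sqrt{y_1z_1},\dots,\sqrt{y_mz_m}\bigr)^2 .
\end{equation}
By the Cauchy--Schwarz inequality, this holds for \emph{linear} utilities $\sum_rv_rx_r$ and for \emph{CES substitutes} $(\sum_rv_rx_r^q)^{1/q}$ with $0<q\le1$. It holds with equality for \emph{Cobb--Douglas} utilities $\prod_rx_r^{v_r}$, where $\sum_rv_r=1$.

A \emph{Leontief} utility has the form $u_i(x)=\min_{r:\,d_{ir}>0}x_r/d_{ir}$ for a nonzero demand vector $d_i\ge0$. Such utilities need not satisfy \eqref{eq:gc}.

Let $\Pi(S,s)$ be the maximum of $\prod_{i\in S}u_i(x_i)$ over allocations of $s$ to $S$, with $\Pi(\emptyset,s)=1$. This is defined for all $s\ge0$ and is nondecreasing in $s$. For positive $s$ it is positive, and we put $W(S,s)=\ln\Pi(S,s)$. A maximizing allocation is called \emph{optimal}. By strict concavity of the logarithm, all optimal allocations give the same utilities. We will use the following standard fact.

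\begin{lemma}\label{lem:pf}
If $x$ is an optimal allocation of a positive supply $s$ to $S$, then every allocation $y$ of $s$ to $S$ satisfies $\sum_{i\in S}u_i(y_i)/u_i(x_i)\le|S|$. In particular, $u_i(x_i)\ge u_i(s)/|S|$.
\end{lemma}
\begin{proof}
Let $b_i=u_i(y_i)/u_i(x_i)$. Comparing $x$ with $(1-t)x+ty$ and using concavity gives $\prod_i(1+t(b_i-1))\le1$ for $t\in[0,1]$. Differentiating at $t=0$ gives $\sum_i(b_i-1)\le0$. For the last claim take $y_i=s$. \qed
\end{proof}

\subsection{Properties of mechanisms}

A mechanism maps reported utility functions to an allocation, possibly at random. We write $U_i$ for the expected utility of agent $i$ when all reports are truthful.

\begin{definition}[Strategyproofness (SP)]
A mechanism is SP if, whatever the others report, no agent can raise her expected utility by misreporting. It is \emph{universally SP} if this holds for every fixed outcome of its random choices.
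\end{definition}

\begin{definition}[Share Incentive (SI)]
A mechanism is SI if $U_i\ge u_i(s)/n$ for every instance and every agent $i$.
\end{definition}

\begin{definition}[Completeness]
A mechanism is complete if it always allocates the entire supply.
\end{definition}

\subsection{Partial Allocation (PA)}

For a nonempty set $S$, the mechanism $\PA(S,s)$ picks an optimal allocation $x$ of $s$ to $S$ by a fixed rule that uses only the reports of $S$. By monotonicity we may require $\sum_{i\in S}x_i=s$. Agent $i\in S$ receives $f_ix_i$, where
\[
f_i=\frac{\prod_{j\in S\setminus\{i\}}u_j(x_j)}{\Pi(S\setminus\{i\},s)}.
\]
If $S$ is empty, nothing is allocated. We include the short proof of the properties we need.

\begin{lemma}[\cite{CGG}]\label{lem:pa}
$\PA(S,s)$ is SP and gives agent $i$ utility $\Pi(S,s)/\Pi(S\setminus\{i\},s)$. Moreover $1/e\le f_i\le1$, and $f_i\ge(1-1/k)^{k-1}$ if $k=|S|\ge2$.
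\end{lemma}
\begin{proof}
If the report of $i$ leads to the allocation $x'$, her true utility is $\prod_{j\in S}u_j(x'_j)/\Pi(S\setminus\{i\},s)$. The denominator does not depend on her report, and the truth maximizes the numerator. Clearly $f_i\le1$, with equality if $k=1$. For $k\ge2$, apply Lemma~\ref{lem:pf} with $y$ optimal for $S\setminus\{i\}$ and $y_i=0$. The AM--GM inequality then gives $1/f_i\le(\frac{k}{k-1})^{k-1}\le e$. \qed
\end{proof}

\subsection{Approximation ratio}

Let $u_i^*$ be the utility of agent $i$ in an optimal allocation of $s$ to $N$.

\begin{definition}
A mechanism has \emph{NSW ratio} at least $\rho$ on a class of utilities if every instance from the class satisfies $(\prod_iU_i)^{1/n}\ge\rho\,(\prod_iu_i^*)^{1/n}$, that is,
\[
\sum_{i\in N}\ln U_i\ \ge\ W(N,s)+n\ln\rho .
\]
It has \emph{individual ratio} at least $\rho$ if every instance satisfies $U_i\ge\rho u_i^*$ for all $i$.
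\end{definition}

The NSW ratio is at least the individual ratio. With a single resource, \PA\ has $f_i=(1-1/n)^{n-1}$ for all $i$. So over all $n$, both of its ratios are exactly $1/e$ on each class above.

\section{Substitutable Resources}

In this section all utilities are geometrically convex. We abbreviate $W(S,s)$ to $W(S)$. Let $S_a$ be a random set that contains each agent independently with probability $a$. We define the \emph{sampling deficit} $\delta$ of an instance by
\begin{equation}\label{eq:delta}
n\delta\ =\ W(N)+n\ln2-2\,\E\,W(S_{1/2}).
\end{equation}
For every partition $(S,T)$ of $N$ we have
\[
W(N)\le W(S)+W(T)\le W(N)+n\ln2 .
\]
The first inequality restricts an optimal allocation to each part, and the second gives half of the supply to each part. Hence $0\le\delta\le\ln2$. A small deficit means that removing half of the agents lets the others nearly double their utilities.

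We use two mechanisms. The second takes another mechanism $M$ as a subroutine.

\medskip\noindent\textbf{Mechanism \SAM.}
Draw $a$ uniformly from $[\frac12,1]$ and run $\PA(S_a,s)$. Agents outside $S_a$ receive nothing.

\medskip\noindent\textbf{Mechanism $\HALF(M)$.}
Draw $S=S_{1/2}$.
\begin{enumerate}
\item Give every agent in $S$ half of her bundle in $\PA(S,s)$. Let $L^S\ge s/2$ be the vector of all resources not given out.
\item Run $M$ on the agents $N\setminus S$ with supply $L^S$.
\end{enumerate}

Let $\MIX_0$ be $\PA(N,s)$. For $\ell\ge1$, let $\MIX_\ell$ run \SAM\ with probability $\frac35$ and $\HALF(\MIX_{\ell-1})$ with probability $\frac25$. Put
\[
c=\frac{2e-1}{e^2},\qquad \rho_0=\frac1e,\qquad \rho_\ell=\Bigl(\frac{c\,\rho_{\ell-1}}{e^3}\Bigr)^{1/5}.
\]

\begin{theorem}\label{thm:mix}
For geometrically convex utilities, $\MIX_\ell$ is universally SP and has NSW ratio at least $\rho_\ell$. Here $\rho_1>0.405$, $\rho_3>0.415$, and
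\[
\lim_{\ell\to\infty}\rho_\ell=\Bigl(\frac{2e-1}{e^5}\Bigr)^{1/4}=0.4158\ldots
\]
For linear utilities, the same ratio $\rho_\ell$ is achieved by a deterministic SP mechanism.
\end{theorem}

\noindent\textbf{Example 1.}
If every agent values only her own private resource, then $\delta=\ln2$ and \SAM\ gives $U_i=\frac34u_i^*$. If all agents share one resource and $n\to\infty$, then $\delta\to0$ and \SAM\ gives only $u_i^*/e$ in the limit. On this second instance, step~1 of $\HALF(\PA)$ gives each member of $S$ about $u_i^*/e$ and leaves about $1-\frac1{2e}$ of the resource. Each remaining agent then gets about $\frac2e(1-\frac1{2e})u_i^*=c\,u_i^*$, so $U_i\approx0.484\,u_i^*$.

\medskip
We prove Theorem~\ref{thm:mix} through Lemmas~\ref{lem:sam} to~\ref{lem:half}, which show that this complementarity holds on every instance.

\subsection{Mechanism SAM}

Under \PA, the logarithm of an agent's utility is her marginal contribution to $W$. Averaging over the sampling density lets us integrate these contributions exactly.

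\begin{lemma}\label{lem:sam}
Under \SAM, $\ \sum_i\ln U_i\ge W(N)+n(\delta-1)$.
\end{lemma}
\begin{proof}
Let $D_i(S)=W(S\cup\{i\})-W(S\setminus\{i\})$ and $F(a)=\E\,W(S_a)$. If each agent $i$ is included independently with her own probability $a_i$, the expectation of $W$ is affine in $a_i$, with slope equal to the expectation of $D_i$. The chain rule therefore gives $F'(a)=\sum_i\E\,D_i(S_a)$.

For fixed $a$, the event $i\in S_a$ has probability $a$ and is independent of $D_i(S_a)$. By Lemma~\ref{lem:pa},
\[
U_i=2\int_{1/2}^1\E\bigl[a\,e^{D_i(S_a)}\bigr]\,da .
\]
Applying Jensen's inequality and summing over $i$, we get
\begin{align*}
\sum_i\ln U_i&\ge2n\int_{1/2}^1\ln a\,da+2\int_{1/2}^1F'(a)\,da\\
&=n(\ln2-1)+2W(N)-2\,\E\,W(S_{1/2}).
\end{align*}
By \eqref{eq:delta}, this equals $W(N)+n(\delta-1)$. \qed
\end{proof}

\subsection{Mechanism HALF}

The difficulty with \HALF\ is that the resources left by one group need not be those that the other group wants. An agent with $f_i$ close to $1$ may consume resources that she barely values but that matter a great deal in step~2. The next lemma controls this by considering both orders of the two groups together. If the leftovers are of little use, then either the fractions $f_i$ are large, or the two groups can share the supply better than by splitting it evenly.

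\begin{lemma}\label{lem:left}
Let $(S,T)$ be a partition of $N$. Let $f_i$ be the fraction of agent $i$ in $\PA(S,s)$ or $\PA(T,s)$, according to her group. Then
\[
\sum_{i\in N}\ln f_i+W(T,L^S)+W(S,L^T)\ \ge\ 2W(S)+2W(T)-W(N)-n\ln\frac4c .
\]
\end{lemma}
\begin{proof}
Put $K=4/c=4e^2/(2e-1)$. Let $(x_i)_{i\in S}$ and $(x_i)_{i\in T}$ be the optimal allocations used by the two runs of \PA. For each resource $r$, let
\[
\varphi_r=\frac1{s_r}\sum_{i\in S}f_ix_{ir},\qquad
\psi_r=\frac1{s_r}\sum_{i\in T}f_ix_{ir}.
\]
Then $L^S_r=(1-\varphi_r/2)s_r$ and $L^T_r=(1-\psi_r/2)s_r$. Put $\lambda_{ir}=1-\varphi_r/2$ for $i\in T$ and $\lambda_{ir}=1-\psi_r/2$ for $i\in S$, and define
\[
y_{ir}=\lambda_{ir}\,x_{ir},\qquad z_{ir}=\frac{x_{ir}}{Kf_i\,\lambda_{ir}} .
\]
By construction, $(y_i)_{i\in T}$ is an allocation of $L^S$ and $(y_i)_{i\in S}$ is an allocation of $L^T$.

We claim that $(z_i)_{i\in N}$ is an allocation of $s$. If one group is empty, then every $\lambda_{ir}$ equals $1$, and $\sum_iz_{ir}\le es_r/K\le s_r$. Otherwise fix $r$ and write $\varphi=\varphi_r$ and $\psi=\psi_r$. The weights $x_{ir}/s_r$ sum to $1$ within each group, so $\varphi,\psi\in[1/e,1]$. On this interval the convex function $1/f$ lies below its chord $e+1-ef$. Hence
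\[
\frac K{s_r}\sum_{i\in N}z_{ir}\ \le\ h(\varphi,\psi):=\frac{e+1-e\psi}{1-\varphi/2}+\frac{e+1-e\varphi}{1-\psi/2}.
\]
On $[1/e,1]^2$ the function $h$ is convex in each variable separately, so its maximum is attained at a corner. The values there are
\[
h(1,1)=4<K,\qquad h(\tfrac1e,\tfrac1e)=\frac{2e}{1-\frac1{2e}}=K,
\]
\[
h(1,\tfrac1e)=h(\tfrac1e,1)=2e+\frac{2e}{2e-1}=K .
\]
This proves the claim.

Since $y_{ir}z_{ir}=x_{ir}^2/(Kf_i)$, inequality \eqref{eq:gc} and homogeneity give $u_i(y_i)u_i(z_i)\ge u_i(x_i)^2/(Kf_i)$. Therefore
\begin{align*}
W(T,L^S)+W(S,L^T)+W(N)&\ge\sum_{i\in N}\ln\bigl(u_i(y_i)u_i(z_i)\bigr)\\
&\ge2W(S)+2W(T)-n\ln K-\sum_{i\in N}\ln f_i ,
\end{align*}
which is the stated inequality. \qed
\end{proof}

\begin{lemma}\label{lem:half}
If $M$ has NSW ratio at least $\rho>0$, then under $\HALF(M)$,
\[
\sum_i\ln U_i\ \ge\ W(N)+n\Bigl(\frac12\ln(c\rho)-\frac32\delta\Bigr).
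\]
\end{lemma}
\begin{proof}
Let $S=S_{1/2}$, $T=N\setminus S$ and $H=\E\,W(S)$. Let $U_i(S)$ be the expected utility of $i$ conditional on $S$. By step~1 and by the guarantee of $M$,
\begin{align*}
\sum_{i\in S}\ln U_i(S)&=W(S)-|S|\ln2+\sum_{i\in S}\ln f_i,\\
\sum_{i\in T}\ln U_i(S)&\ge W(T,L^S)+|T|\ln\rho .
\end{align*}
Jensen's inequality gives $\ln U_i\ge\E\ln U_i(S)$. Hence
\[
\sum_i\ln U_i\ \ge\ H+\frac n2\ln\frac\rho2+\E\Bigl[\sum_{i\in S}\ln f_i+W(T,L^S)\Bigr].
\]
The pairs $(S,T)$ and $(T,S)$ have the same distribution. So the last expectation is half the expectation of the left side of Lemma~\ref{lem:left}, and it is at least $2H-\frac12W(N)-\frac n2\ln\frac4c$. Thus
\[
\sum_i\ln U_i\ \ge\ 3H-\frac12W(N)+\frac n2\ln\frac{c\rho}8 .
\]
By \eqref{eq:delta} we have $3H=\frac32W(N)+\frac n2\ln8-\frac32n\delta$, and the lemma follows. \qed
\end{proof}

\subsection{Mechanisms MIX and $\MIX^+$}

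We are ready to combine the two bounds.

\begin{proof}[of Theorem~\ref{thm:mix}]
The random choices of $\MIX_\ell$ do not depend on the reports, so fix them. Each agent then takes part in at most one run of \PA\ and receives a fixed multiple of her bundle in that run. The supply of that run depends only on the reports of agents served earlier. By Lemma~\ref{lem:pa} and homogeneity, she cannot gain by misreporting.

We prove the ratio by induction on $\ell$, for all agent sets and all positive supplies. The case $\ell=0$ is Lemma~\ref{lem:pa}. For $\ell\ge1$, concavity of the logarithm and Lemmas~\ref{lem:sam} and~\ref{lem:half} give
\begin{align*}
\frac1n\Bigl(\sum_i\ln U_i-W(N)\Bigr)
&\ge\frac35(\delta-1)+\frac25\Bigl(\frac12\ln(c\rho_{\ell-1})-\frac32\delta\Bigr)\\
&=\frac{\ln(c\rho_{\ell-1})-3}{5}=\ln\rho_\ell .
\end{align*}
Since $\ln c>-0.5102$, we get $\ln\rho_1>-0.9021$, $\ln\rho_2>-0.8825$ and $\ln\rho_3>-0.8786$, which give the stated values. The sequence $\ln\rho_\ell$ converges to the fixed point $(\ln c-3)/4$.

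For linear utilities, output the expected allocation of $\MIX_\ell$. It is feasible. For any reports, an agent's utility for her expected bundle equals her expected utility, so both SP and the ratio are preserved. \qed
\end{proof}

\paragraph{Remark.}
The expected allocation is a sum of exponentially many terms, but for linear utilities it can be replaced by a polynomial-time sample average. A run of $\MIX_3$ makes at most four calls to \PA. Each call solves at most $n+1$ linear Fisher markets, which can be done exactly in polynomial time~\cite{DPSV}. In one run the utility of agent $i$ lies in $[0,u_i(s)]$. By Lemmas~\ref{lem:pf} and~\ref{lem:pa}, the \SAM\ branch alone makes its mean at least $\frac35\cdot\frac34\cdot\frac{u_i(s)}{en}\ge\frac{u_i(s)}{7n}$. Now average the allocations of $\lceil14n\varepsilon^{-2}\ln(n/\eta)\rceil$ independent runs. This mechanism is universally SP. By the Chernoff and union bounds, with probability at least $1-\eta$ its output has at least $(1-\varepsilon)\rho_3$ times the optimal NSW.

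\medskip
For linear utilities we can also avoid discarding anything. For $n\ge2$, mechanism $\MIX^+$ orders the agents uniformly at random. It runs the deterministic version of $\MIX_3$ on the first $n-1$ agents, labeled by their positions, and gives all remaining resources to the last agent. It outputs the expectation of this allocation over the order.

\begin{theorem}\label{thm:plus}
For linear utilities, $\MIX^+$ is deterministic and complete, satisfies SP and SI, and has NSW ratio at least $(1-\frac1n)\rho_3$. This exceeds $1/e$ for $n\ge9$.
\end{theorem}
\begin{proof}
Completeness is immediate. For each order, the last agent's report is ignored and the others face an SP mechanism. By linearity, $\MIX^+$ is SP.

For SI, fix an agent $i$ and let $\sigma$ be a uniformly random order of the other agents. Let $B_k(\sigma)$ be the bundle of position $k$ when the deterministic $\MIX_3$ is run on $\sigma$. Conditional on being last, agent $i$ has expected utility
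\[
u_i(s)-\sum_{k=1}^{n-1}\E\,u_i(B_k(\sigma)).
\]
Conditional on $i$ being in position $k<n$, the order can be generated from $\sigma$ by moving its $k$-th agent to the end and putting $i$ in her place. By reporting that agent's utility function, $i$ would obtain exactly $B_k(\sigma)$. By SP, her conditional expected utility is therefore at least $\E\,u_i(B_k(\sigma))$. Averaging over her $n$ positions gives $U_i\ge u_i(s)/n$.

For the ratio, let $U_i^j$ be the expected utility of $i$ conditional on $j$ being last. Theorem~\ref{thm:mix} and Jensen's inequality give
\[
\sum_{i\ne j}\ln U_i^j\ \ge\ W(N\setminus\{j\})+(n-1)\ln\rho_3\ \ge\ \sum_{i\ne j}\ln(\rho_3u_i^*).
\]
Also $U_i\ge\frac1n\sum_{j\ne i}U_i^j$, so $\ln U_i\ge\ln(1-\frac1n)+\frac1{n-1}\sum_{j\ne i}\ln U_i^j$. Summing over $i$ and using the display for each $j$ gives $\sum_i\ln U_i\ge W(N)+n\ln\bigl((1-\frac1n)\rho_3\bigr)$. \qed
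\end{proof}

\section{Complementary Resources}

We now turn to Leontief utilities, with $n\ge2$. We normalize $s=\one$ and $\max_rd_{ir}=1$, so that $u_i(td_i)=t$ and SI reads $U_i\ge1/n$.

The mechanisms of \cite[Section 4.1]{BLL} give every agent $\frac1nd_i$ and then enlarge bundles according to a common monotone function, until a resource runs out. We keep the first step. In the second step each agent has her own monotone function, which measures the harm to the other agents, and she stops at a fixed threshold. Let $\kappa=2-\frac1n$ and define
\[
g_i(x)=1-\left(\frac{\Pi(N\setminus\{i\},\,\one-\kappa x)}{\Pi(N\setminus\{i\},\,\one)}\right)^{1/(n-1)}
\]
if $\kappa x\le\one$, and $g_i(x)=\infty$ otherwise. Thus $g_i(x)$ is the fraction of their optimal NSW that the others lose when $\kappa x$ is removed from the supply. It is nondecreasing in $x$ and does not depend on the report of $i$.

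\medskip\noindent\textbf{Mechanism \CAP.}
Give every agent $\frac1nd_i$, and then enlarge her bundle in the direction $d_i$ as long as $g_i\le\frac1n$. That is, agent $i$ receives $t_id_i$, where
\[
t_i=\max\Bigl\{\tfrac1n,\ \sup\bigl\{t\ge0:\ g_i(td_i)\le\tfrac1n\bigr\}\Bigr\}.
\]
Each $t_i$ is determined by two convex programs, one for the denominator of $g_i$ and one for the supremum. The agents' bundles are enlarged independently of each other, so feasibility needs a proof.

\begin{theorem}\label{thm:cap}
For Leontief utilities, \CAP\ returns a feasible allocation, satisfies SP and SI, and has individual ratio at least $\frac n{2n-1}$.
\end{theorem}

The main step is to bound $t_i$ from both sides.

\begin{lemma}\label{lem:cap}
For every agent $i$, $\ u_i^*/\kappa\le t_i\le u_i^*$.
\end{lemma}
\begin{proof}
Let $P=\Pi(N\setminus\{i\},\one)$ and $\theta=(1-\frac1n)^{n-1}$. By Lemma~\ref{lem:pa},
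\begin{equation}\label{eq:sand}
\theta P\ \le\ \prod_{j\ne i}u_j^*\ \le\ P .
\end{equation}
In an optimal allocation agent $i$ holds at least $u_i^*d_i$, so the other bundles fit into $\one-u_i^*d_i$. The left inequality of \eqref{eq:sand} then gives $g_i(u_i^*d_i/\kappa)\le\frac1n$. This proves the lower bound.

For the upper bound, Lemma~\ref{lem:pf} gives $\frac1n\le u_i^*$. Now suppose that $g_i(td_i)\le\frac1n$. Let $y$ give $\kappa td_i$ to agent $i$ and allocate the rest optimally to the others. Then $\prod_{j\ne i}u_j(y_j)\ge\theta P\ge\theta\prod_{j\ne i}u_j^*$. By the AM--GM inequality,
\[
\sum_{j\ne i}\frac{u_j(y_j)}{u_j^*}\ \ge\ (n-1)\,\theta^{1/(n-1)}=\frac{(n-1)^2}n .
\]
Lemma~\ref{lem:pf} now yields $\kappa t/u_i^*\le n-(n-1)^2/n=\kappa$, so $t\le u_i^*$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cap}]
By Lemma~\ref{lem:cap}, $\sum_it_id_i\le\sum_iu_i^*d_i\le\one$, and the individual ratio is at least $1/\kappa=\frac n{2n-1}$. SI holds because $t_i\ge\frac1n$.

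For SP, suppose that $i$ reports the normalized vector $d'$ and receives $t'd'$. Let $t=u_i(t'd')$, so that $td_i\le t'd'$. If $t'=\frac1n$, then a coordinate with $d_{ir}=1$ shows that $t\le\frac1n\le t_i$. Otherwise, for every $\beta\in(0,1)$, monotonicity gives
\[
g_i(\beta td_i)\le g_i(\beta t'd')\le\tfrac1n .
\]
The function $g_i$ is the same under both reports, so again $t\le t_i$. \qed
\end{proof}

\section{Price of Strategyproofness}

Finally, we ask how much of the loss is forced by incentives.

\begin{definition}
The \emph{price of SP} for NSW (resp.\ for individual utilities) on a class of utilities is the infimum of $1/\rho$ over all $\rho>0$ such that some SP mechanism has NSW ratio (resp.\ individual ratio) at least $\rho$ for all $n$ and $m$.
\end{definition}

\PA\ bounds both prices by $e$. Theorem~\ref{thm:mix} lowers the bound for NSW to $2.405$ for geometrically convex utilities, and Theorem~\ref{thm:cap} lowers both bounds to $2$ for Leontief utilities. For individual utilities the latter bound is exact.

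\begin{theorem}\label{thm:price}
For Leontief utilities, the price of SP for individual utilities is $2$. More precisely, let $n\ge4$ and $k=\lfloor\sqrt n\rfloor$. Every SP mechanism for $n$ agents and arbitrarily many resources, randomized or not, has individual ratio less than $\frac{k+1}{2k-1}$.
\end{theorem}

The proof follows the pattern of the impossibility results in \cite{PPS,BLL}. Many agents compete for one resource, and each has a report under which the benchmark would give her a large amount of it. SP forces the mechanism to honor all of these claims at once.

\begin{proof}
Let $\tau=2-\frac1k$. We use unnormalized supplies and demands, which does not affect any ratio.

\paragraph{Instance construction.}
There is a common resource $C$ with supply $k-1+\tau$. There are $k$ groups, each with one \emph{leader} and $k-1$ \emph{followers}. Group $j$ has two resources of its own: $A_j$ with supply $k$, and $B_j$ with supply $k-1$. Per unit of utility, leader $j$ needs one unit each of $A_j$ and $C$, and each follower in group $j$ needs one unit each of $A_j$ and $B_j$. Each of the remaining $n-k^2$ agents needs only one unit of a private resource with supply $1$. Call this instance $I$. Let $I_j$ be the same instance, except that leader $j$ also needs $\frac{k-1}{k\tau}$ units of $B_j$ per unit of utility.

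\paragraph{The optimal allocation in $I_j$.}
Give leader $j$ utility $\tau$, her followers utility $\frac{k-1}k$, and all other agents utility $1$, each with exactly the bundle required. The amounts used of $A_j$, $B_j$ and $C$ are
\[
\tau+\frac{(k-1)^2}k=k,\qquad \frac{k-1}k+\frac{(k-1)^2}k=k-1,\qquad \tau+k-1 .
\]
All other resources are also used exactly, so the allocation is feasible.

To see that it is optimal, put unit price $\frac k{k-1}$ on $B_j$, unit price $1$ on every $A_{j'}$ with $j'\ne j$ and on every private resource, and price $0$ on the rest. Every agent's bundle costs $1$, and the whole supply costs $n$. A bundle that multiplies the utility of agent $i$ by $b_i$ costs at least $b_i$. So any allocation has $\sum_ib_i\le n$, and hence $\prod_ib_i\le1$.

\paragraph{Upper bound for any SP mechanism.}
Suppose that the mechanism has individual ratio at least $\rho$. In $I_j$, leader $j$ has expected utility at least $\rho\tau$. Her utility function in $I$ is pointwise at least her utility function in $I_j$. By SP, her expected utility in $I$ is also at least $\rho\tau$, so in $I$ she receives at least $\rho\tau$ units of $C$ in expectation. This holds for all $k$ leaders. Hence $k\rho\tau\le k-1+\tau$, and
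\[
\rho\ \le\ \frac{k+1-1/k}{2k-1}\ <\ \frac{k+1}{2k-1}.
\]
The right side tends to $\frac12$ as $n\to\infty$. Together with Theorem~\ref{thm:cap}, this shows that the price is $2$. \qed
\end{proof}

\section{Conclusion}

We have shown that strategyproofness does not force a loss of a factor $e$ in Nash social welfare, for either linear or Leontief utilities. For Leontief utilities we also found the best constant that can be promised to every agent, namely $1/2$. Several questions remain. The optimal NSW ratios are not determined here, and we do not expect $0.4158$ to be tight. \PA\ is envy-free for linear and Leontief utilities~\cite{CGG}, a property that we do not claim for our mechanisms, and it would be interesting to beat $1/e$ while keeping it. Finally, our two constructions rely on different properties of the utilities. We do not know whether one mechanism can beat $1/e$ for all concave homogeneous utilities.

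\end{document}
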